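\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\vev}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jm}{j_{\min}}

\title{\textbf{\textsf{Coarse graining of general states\\ as a random representation change}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsf{We extend the SU$(1,1)$ coarse graining of Bodendorfer and Haneder from identical coherent cells to cells that may be inhomogeneous, mixed, and entangled. We assume finite moments, rapidly decaying correlations, and an aperiodicity condition that is automatic for extensively inhomogeneous states. The summed generators of $N$ cells then behave like those of one cell with a Gau{\ss}ian random representation label, which is in a squeezed thermal state at each value of the label. Both are given in closed form by means and covariances. We prove that the error in trace norm is $O(N^{-1/2})$, that this rate is optimal, and that it is preserved by the collective dynamics for all times. Corrections are obtained to every order. For identical independent cells, all states with finite moments are covered. In quantum cosmology, the result gives a fiducial cell independent description with a renormalised and fluctuating minimal volume.}
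\end{abstract}

\section{Introduction}

A coarse graining prescription is most useful when it does not rely on a finely tuned microscopic state. Exactly solvable prescriptions usually do rely on one. It is then natural to ask which features of the exact solution belong to the special states and which are universal.

We study this question for models of quantum cosmology in which three extensive observables, among them the volume and the Hamiltonian, generate su$(1,1)$ \cite{LMB,BAL}. Bodendorfer and Haneder showed that $N$ independent fiducial cells in the same Perelomov coherent state $\ket{j_0,z}$ have the same moments as one cell in the state $\ket{Nj_0,z}$ \cite{BH}. They later traced this to the lowest component of the tensor product, and extended it to polynomials in the generators, to off-diagonal matrix elements, and to other groups \cite{BHnote}. The result underlies explicit renormalisation group flows for the Hamiltonian \cite{BW} and the path integral \cite{BHHL}. In all of these works, the cells are uncorrelated and share one coherent state. The extension beyond homogeneity was left open in \cite{BH}, and the need to include interactions between cells is stressed in \cite{MM}.

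In this paper, we remove the restrictions to coherent, identical, and uncorrelated cells. A single representation is then no longer sufficient, but a classical mixture of representations is, and this mixture has a universal form. We determine it in trace norm, to all orders in $N^{-1/2}$. The choice of norm matters: it controls all coarse observables at once, and unlike an estimate for finitely many moments, it does not deteriorate under time evolution. The result of \cite{BH} reappears as the only case in which independent cells give exactly one representation.

Our result is a quantum local limit theorem, and several of its ingredients have precedents. Weak convergence of the fluctuations of clustering states to bosonic Gau{\ss}ian states goes back to \cite{GV}, and a Berry--Esseen bound for a single extensive observable is given in \cite{CBGAS}. The picture of a classical Gau{\ss}ian label accompanied by an oscillator state comes from local asymptotic normality for identical independent finite-dimensional systems \cite{GK,KG}, which is the closest mathematical work; see \cite{YMST} for an application to compact groups. Optimal trace norm rates for identical independent bosonic modes were derived from Edgeworth expansions in \cite{BGM}. These results do not determine the state in the irreducible blocks for a non-compact group, or for different and correlated subsystems. We do so by Fourier inversion on SU$(1,1)$, combined with a variant of Tikhomirov's method for weakly dependent sums \cite{Tik}, see also \cite{GH}.

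\section{Group quantisation with many cells}

The observables of a cell satisfy
\be
 [\hat j_z,\hat j_\pm]=\pm\hat j_\pm,\qquad [\hat j_+,\hat j_-]=-2\hat j_z,\qquad \hat j_\pm=\hat j_x\pm i\hat j_y .
\ee
We use the positive discrete series $\mathcal H_j$ with $j=\frac12,1,\frac32,\ldots$, and label its basis by $k=m-j\in\mathbb N_0$, where $m$ is the eigenvalue of $\hat j_z$. This identifies every $\mathcal H_j$ with the Hilbert space of one oscillator. With $[\hat b,\hat b^\dagger]=1$ and $\hat k=\hat b^\dagger\hat b$, the generators take the exact Holstein--Primakoff form \cite{HP}
\be
 \hat j_z=j+\hat k,\qquad \hat j_+=\hat b^\dagger\sqrt{2j+\hat k},\qquad \hat j_-=\sqrt{2j+\hat k}\;\hat b . \label{eq:HP}
\ee
The Perelomov states $\ket{j,z}$ form the SU$(1,1)$ orbit of $\ket{k=0}$ \cite{Per}. We will also need
\be
 \hat Q_x=\frac{\hat b^\dagger+\hat b}{\sqrt2},\qquad \hat Q_y=\frac{\hat b^\dagger-\hat b}{i\sqrt2},\qquad W(v)=e^{iv\cdot\hat Q},\quad v\in\mathbb R^2 .
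\ee
For $\delta\in\mathbb R^2$ and a positive $2\times2$ matrix $V$ with $\det V\geq\frac14$, there is a unique density matrix $\gamma[\delta,V]$ with
\be
 \tr\big(\gamma[\delta,V]\,W(v)\big)=e^{iv\cdot\delta-\frac12v^TVv}.
\ee
It is a displaced squeezed thermal state.

Let us now take $N\geq2$ cells. Cell $a$ has the Hilbert space $\mathcal H_{j_a}\otimes\mathcal K_a$. The group acts trivially on $\mathcal K_a$, which may hold further degrees of freedom or purify a mixed state. The coarse grained generators are $\hat J_\alpha=\sum_a\hat j_{\alpha,a}$, and $U(g)$ is the representation that they generate. By the Clebsch--Gordan series,
\be
 \bigotimes_a(\mathcal H_{j_a}\otimes\mathcal K_a)=\bigoplus_{j\in\jm+\mathbb N_0}\mathcal H_j\otimes\mathcal M_j,\qquad \jm=\sum_aj_a ,
\ee
with multiplicity spaces $\mathcal M_j$. Functions of the $\hat J_\alpha$ act only on the factors $\mathcal H_j$. All that they can detect of a state $\rho$ is therefore the \emph{coarse state}
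\be
 \rho^{\rm c}=(\rho_j)_j,\qquad \rho_j=\tr_{\mathcal M_j}(P_j\,\rho\,P_j),
\ee
where $P_j$ projects on the $j$-th summand. The probability of the label $j$ is $\tr\rho_j$. For such families, we write $\|T\|_1=\sum_j\|T_j\|_1$.

For the dynamics, we allow Hamiltonians of the form
\be
 \hat H=\bigoplus_j\big(\hat H_j\otimes1+1\otimes\hat H'_j\big). \label{eq:Ham}
\ee
This includes the linear combinations of generators used in \cite{BH} and non-linear functions of the $\hat J_\alpha$, to which any SU$(1,1)$ invariant interaction between the cells may be added. The coarse state evolves autonomously as $\rho_j\mapsto e^{-i\hat H_jt}\rho_je^{i\hat H_jt}$, which preserves $\|\cdot\|_1$.

\section{Coarse graining}

\subsection{Expectation values, covariances, and the renormalised label}

Since $U(g)^\dagger\hat J_zU(g)\geq\jm$ for all $g$, the vector $\vev{\hat J}$ is timelike and
\be
 \mu:=\sqrt{\vev{\hat J_z}^2-\vev{\hat J_x}^2-\vev{\hat J_y}^2}\;\geq\;\jm . \label{eq:mu}
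\ee
A group transformation brings $\rho$ to its \emph{rest frame}, where $\vev{\hat J}=(0,0,\mu)$. Coarse graining commutes with this transformation, so we work in the rest frame from now on.

Let $\Sigma$ be the symmetrised covariance matrix of $(\hat J_x,\hat J_y,\hat J_z)$. We split it into the transverse block $\Sigma_{\perp\perp}$, the column $\Sigma_{\perp z}$, and $s^2=\Sigma_{zz}$. For $s>0$, we define
\be
 V=\frac1\mu\left(\Sigma_{\perp\perp}-\frac{\Sigma_{\perp z}\Sigma_{\perp z}^T}{s^2}\right),\qquad
 \delta_j=\frac{j-\mu}{\sqrt\mu}\,\frac{\Sigma_{\perp z}}{s^2}. \label{eq:V}
\ee
Here $\mu V$ is the covariance matrix of the two operators $\hat J_\alpha-\Sigma_{\alpha z}\hat J_z/s^2$, $\alpha=x,y$. Their commutator has expectation value $-i\mu$, so the uncertainty relation gives $\det V\geq\frac14$. Hence $\gamma[\delta_j,V]$ always exists.

For $j\approx\mu\gg k$, \eqref{eq:HP} reduces to $\hat J_z\approx j$ and $\hat J_{x,y}\approx\sqrt\mu\,\hat Q_{x,y}$. Conditioning a Gau{\ss}ian with covariance $\Sigma$ on its $z$-component thus suggests
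\be
 \rho_j\approx\frac{1}{\sqrt{2\pi}\,s}\,e^{-(j-\mu)^2/2s^2}\;\gamma[\delta_j,V]. \label{eq:Guess}
\ee

As an example, take independent coherent cells with label $j_0$, half of them with each of the mean vectors $j_0(\pm\sinh\beta,0,\cosh\beta)$, $\beta>0$. In its own rest frame, each cell has the covariance matrix $\frac{j_0}{2}\,{\rm diag}(1,1,0)$. Boosting and summing gives $\delta_j=0$ and
\be
 \mu=Nj_0\cosh\beta,\qquad s^2=\frac{Nj_0}{2}\sinh^2\beta,\qquad
 V=\frac12\begin{pmatrix}\cosh\beta&0\\0&1/\cosh\beta\end{pmatrix}. \label{eq:Example}
\ee
The inhomogeneity raises the label above $Nj_0$ by an extensive amount and makes it fluctuate. It also turns the coherent state into a squeezed one.

\subsection{Correlated cells}

We now state the conditions under which \eqref{eq:Guess} can be proven. The cells are taken to be points of a metric space in which a ball of radius $r$ contains at most $C_0(1+r)^d$ cells. All constants below are independent of $N$.
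\begin{itemize}
\item[(A)] \emph{Finite moments.} $\vev{\hat j_{z,a}^{\,p}}\leq M_p$ for all $a$ and all $p\in\mathbb N$.
\item[(B)] \emph{Clustering.} For every $q$ and all bounded $O,O'$ acting on disjoint sets of cells $A,A'$,
\be
 |\vev{OO'}-\vev O\vev{O'}|\leq C_q\,|A|\,|A'|\,\|O\|\,\|O'\|\,(1+\dist(A,A'))^{-q}.
\ee
\end{itemize}
Condition (B) holds for independent cells. It is also the type of bound that Lieb--Robinson estimates give for product states evolved for a fixed time with bounded short range interactions \cite{NOS}. Both conditions are preserved when a product state is evolved with finite range couplings $f(\hat j_{z,a},\hat j_{z,a'})$, such as gradient terms for the volume, since these commute with each other and with all $\hat j_{z,a}$. It suffices to check them in any one frame: (A) bounds the boost to the rest frame by $\vev{\hat J_z}/\mu\leq2M_1$.

Since $j$ is discrete, we also have to account for periodicities, as in the classical local limit theorem. We fix $r_0\geq0$ and denote by $\rho_{B_a}$ the reduced state on the ball $B_a$ of radius $r_0$ around $a$. We set
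\be
 \Delta_a(g)=\tfrac12\big\|\,U(g)\rho_{B_a}U(g)^\dagger-\rho_{B_a}\big\|_1,\qquad \Theta(g)=\sum_a\Delta_a(g)^2 ,
\ee
where $U(g)$ is restricted to $B_a$. We require one of the following.
\begin{itemize}
\item[(C)] \emph{Aperiodicity with span $h\in\mathbb N$.} The state is supported on eigenvalues of $\hat J_z$ in $m_0+h\mathbb Z$, and $\Theta(e^{i\theta\hat J_z})\geq c_0N\theta^2$ for $|\theta|\leq\pi/h$, with $c_0>0$.
\item[(C$'$)] \emph{Sharp value.} The state is supported on a single eigenvalue of $\hat J_z$.
\end{itemize}
For $h=1$, the support condition is empty. There are two simple criteria, which we verify in appendix \ref{app:Criteria}.
\begin{enumerate}
\item If (A) holds and $\sum_a|\vev{\hat j_{+,a}}|^2\geq c_1N$ for some $c_1>0$, then (C) holds with $h=1$. Since $\sum_a\vev{\hat j_{+,a}}=0$, this hypothesis says that the state is extensively inhomogeneous. It covers \eqref{eq:Example}.
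\item For any cell state $\rho_0$ with finite moments, $\rho_0^{\otimes N}$ satisfies (A), (B), and either (C) or (C$'$), after purifying each cell.
\end{enumerate}

\subsection{General form of results}

In case (C), let $\Pi_j$ project on the $\ket k$ with $j+k\in m_0+h\mathbb Z$, so that $\Pi_j=1$ for $h=1$. We define
\be
 \sigma_j=\frac{h}{\sqrt{2\pi}\,s}\,e^{-(j-\mu)^2/2s^2}\;\Pi_j\,\gamma[\delta_j,V]\,\Pi_j . \label{eq:SigmaC}
\ee
In case (C$'$), we define $\sigma_j=0$ for $j>\mu$ and
\be
 \sigma_{\mu-k}=\frac{\bar n^{k}}{(1+\bar n)^{k+1}}\,\ket k\bra k,\qquad \bar n=\frac{\vev{\hat J_+\hat J_-}}{2\mu}. \label{eq:SigmaCp}
\ee
In both cases, $j$ runs over $\jm+\mathbb N_0$. To control moments in addition to bounded observables, we use the norms
\be
 \|T\|_{(p)}=\sum_j\|\hat w^p\,T_j\,\hat w^p\|_1,\qquad \hat w=1+\hat k+\frac{(j-\mu)^2}{\mu}.
\ee

\begin{theorem}
Assume {\rm(A)}, {\rm(B)}, and either {\rm(C)} or {\rm(C$'$)}. Then, for all sufficiently large $N$,
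\be
 \|\rho^{\rm c}-\sigma\|_1\leq\frac{C}{\sqrt N}. \label{eq:Main}
\ee
More generally, there are families $\sigma^{(0)}=\sigma,\sigma^{(1)},\sigma^{(2)},\ldots$, where $\sigma^{(l)}$ is computed from the cumulants of $\hat J$ up to order $l+2$ by \eqref{eq:Sigmal} or \eqref{eq:Sigmalp}, such that for all integers $L\geq1$, $p\geq0$ and all sufficiently large $N$,
\be
 \Big\|\rho^{\rm c}-\sum_{l=0}^{L-1}\mu^{-l/2}\sigma^{(l)}\Big\|_{(p)}\leq C\,N^{-L/2},\qquad \|\sigma^{(l)}\|_{(p)}\leq C\quad(l<L). \label{eq:AllOrders}
\ee
The constant $C$ and the threshold for $N$ depend only on $L$, $p$, and the constants in the assumptions.
\end{theorem}

The proof is given in the appendix. Under any Hamiltonian \eqref{eq:Ham}, we may evolve $\sigma$ in place of $\rho$, and \eqref{eq:Main} holds at all times with the same constant. By \eqref{eq:HP}, $\hat w^{-p}O\hat w^{-p}$ is bounded uniformly in $N$ if $O$ is a fixed polynomial in $(\hat J_\alpha-\vev{\hat J_\alpha})/\sqrt\mu$ and $p$ is large enough. Thus \eqref{eq:AllOrders} also covers all mixed higher moments.

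No prescription based on means and covariances can improve on the rate in \eqref{eq:Main}. To see this, consider two cell states that are diagonal in $k$, with the probabilities
\be
 \tfrac1{16}(3,7,1,5)\qquad\text{and}\qquad\tfrac1{16}(5,1,7,3)\qquad\text{for } k=0,1,2,3 .
\ee
Both have mean $\frac32$ and variance $\frac54$. For diagonal states, $\Sigma_{\perp z}=0$ and $\Sigma_{\perp\perp}=\frac N2\vev{\hat j_z^2-j_0(j_0-1)}\,1$, so their $N$-th tensor powers have the same $\mu$ and $\Sigma$. The third cumulants per cell differ by $\frac34$. Expanding the logarithm of the characteristic function, the two expectation values of the unitary $e^{i\hat J_z/\sqrt N}$ differ in modulus by
\be
 \frac{e^{-5/8}}{8\sqrt N}\,(1+o(1)).
\ee
Any common approximation misses one of the two coarse states by at least half of this amount.

\subsection{Representation labels and their probabilities}

Let us finally ask when one representation is enough. In case (C), we will see that $s^2$ is of order $N$. By \eqref{eq:Main}, every single label then has probability $O(N^{-1/2})$. Any state in a fixed irreducible representation is therefore asymptotically perfectly distinguishable from $\rho^{\rm c}$.

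In case (C$'$), the most likely label has probability $1/(1+\bar n)+O(N^{-1/2})$. If all cells are in the state $\ket{k=n}\in\mathcal H_{j_0}$, we have
\be
 \mu=N(j_0+n),\qquad \bar n=\frac{n(2j_0+n-1)}{2(j_0+n)} .
\ee
For $n\geq1$, the label keeps a geometric distribution of finite width as $N\to\infty$. For $n=0$, the identity $\vev{\hat J_+\hat J_-}=0$ forces $k=0$, so $\rho^{\rm c}=\sigma$ exactly. Undoing the transformation to the rest frame gives $\ket{Nj_0,z}$, which is the result of \cite{BH}.

This case is also the only exact one at finite $N$: \emph{independent cells with finite moments have a sharp label if and only if they are all in Perelomov states with a common $z$.} This follows from the familiar extremal property of coherent states for the Casimir operator \cite{DF,BHnote}, and we include the short argument in appendix \ref{app:Criteria}. A random label is thus unavoidable for all other product states.

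\section{Conclusion}

Coarse graining by a change of representation extends to inhomogeneous, mixed, and correlated cells, provided that the label is allowed to fluctuate. The microscopic state enters at leading order only through the means and covariances of the three generators, apart from the lattice on which $\hat J_z$ takes its values. Higher cumulants enter through corrections that are controlled to every order.

In loop quantum cosmology, the volume is $2\lambda\hat J_z$, with $\lambda$ the polymerisation scale, and its lowest eigenvalue in the representation $j$ is $2\lambda j$ \cite{BW}. This minimal volume now becomes a conserved random variable concentrated around $2\lambda\mu$. For coherent cells, $\mu^2=\sum_{a,a'}j_aj_{a'}\cosh\beta_{aa'}$, where $\beta_{aa'}$ is the relative rapidity of the mean vectors. Any relative boost between cells therefore raises $\mu$. Fiducial cell independence survives in the following form. Take two subdivisions of the universe with $h=1$, the same total means and covariances, and values of $\jm$ that differ by an integer. No coarse measurement can distinguish them beyond $O(N^{-1/2})$, at any time of a common coarse evolution.

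Some questions remain. Our constants are not explicit, and the theorem does not cover the crossover between (C) and (C$'$), where $s^2$ is non-zero but much smaller than $N$. Moreover, interactions that break SU$(1,1)$ may be used to prepare the state, but they are not part of the evolution \eqref{eq:Ham} for which the error is uniform in time. For them, the coarse state does not in general evolve autonomously, and an effective equation for $\mu$ and $\Sigma$ would be the natural next step.

\newpage
\appendix
\section{Proofs}

We set $\eta=\mu^{-1/2}$ and $\phi(g)=\tr(\rho\,U(g))$, and note that $N/2\leq\mu\leq M_1N$. We fix $0<\epsilon<\frac1{20}$, to be chosen at the end, and take $N$ large. The positive constants $C,c$ may depend on the assumptions and on the fixed orders of the expansions. A constant $C$ in an exponent $N^{C\epsilon}$ never depends on $\epsilon$. We write $O(N^{-\infty})$ for terms that are $O(N^{-q})$ for every $q$.

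For $\omega=(v_x,v_y,t)\in\mathbb R^3$ and $u\in\mathbb R^2$, we use the group elements
\be
 U(g_\omega)=e^{i\eta\,\omega\cdot\hat J},\qquad U(g(u,\theta))=e^{i(u_x\hat J_x+u_y\hat J_y)}\,e^{i\theta\hat J_z},
\ee
where $\omega\cdot\hat J=v_x\hat J_x+v_y\hat J_y+t\hat J_z$.

\subsection{Moments and cumulants}

We first extend (B) to products of generators. By \eqref{eq:HP}, a cell generator changes $m$ by at most one and has matrix elements of size at most $2m$. A product $O$ of $n$ generators on a set $A$ of cells therefore satisfies $\|O\psi\|\leq C\|\hat Z^n\psi\|$, with $\hat Z=\sum_{a\in A}\hat j_{z,a}$. The truncation $O^K=O\,1[\hat Z\leq K]$ has norm at most $CK^n$, and (A) gives $\|(O-O^K)\sqrt\rho\|_2\leq C_qK^{-q}$ for all $q$. We choose $K=1+\dist(A,A')$ and use the Cauchy--Schwarz inequality for the truncation error. It follows that (B) remains true if $O$, $O'$, or both are such products, with their norms replaced by constants.

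\begin{lemma}\label{lem:Mom}
Let $0\leq\lambda_a\leq1$ and $\Theta=\sum_a\lambda_a^2\geq1$. Let $X^{(i)}_a$ be operators with zero expectation value. Suppose that either each $X_a^{(i)}$ is a generator of cell $a$ minus its mean, or each acts on $B_a$ and has norm at most $2$. Then
\be
 \Big|\Big\langle\prod_{i=1}^{2p}\sum_a\lambda_aX_a^{(i)}\Big\rangle\Big|\leq C\,\Theta^p .
\ee
In the second case, only {\rm(B)} is needed.
\end{lemma}

\begin{proof}
For a tuple $(a_1,\ldots,a_{2p})$, let $R=\lceil\max_i\min_{i'\neq i}\dist(a_i,a_{i'})\rceil$. If $R$ is large, the most isolated factor commutes with the others. Since its mean is zero, clustering bounds the expectation value of the product by $C_q(1+R)^{-q}$. For bounded $R$, this bound is trivial.

Now join $i$ and $i'$ if $\dist(a_i,a_{i'})\leq R$. There are at most $p$ connected components, each with at least two elements and diameter at most $2pR$. Within a component of size $n$, the product of the weights is at most the sum of their squares. Its sum over all positions is therefore at most $C(1+R)^{d(n-1)}\Theta$. The tuples with a given $R$ thus have total weight at most $C(1+R)^{2pd}\Theta^p$. The sum over $R$ converges for large $q$.
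\end{proof}

In the rest frame, $\hat J_\pm$ and $\hat J_z-\mu$ are sums of centred cell generators. Hence $\vev{(\hat J_+\hat J_-)^p}$ and $\vev{(\hat J_z-\mu)^{2p}}$ are $O(N^p)$. In the basis $\ket k\in\mathcal H_j$, we have $\hat J_+\hat J_-=\hat k(2j+\hat k-1)\geq(N-1)\hat k$ and $|j-\mu|\leq|\hat J_z-\mu|+\hat k$, and all these operators are diagonal. Therefore
\be
 \|\rho^{\rm c}\|_{(p)}=\vev{\hat w^{2p}}\leq C\qquad\text{for every }p. \label{eq:Tail}
\ee

For fixed $\omega$, the operators $\omega\cdot\hat j_a$ act on different cells and can be treated as classical random variables. For $n\geq2$, let $\mu K_n(\omega)$ be the $n$-th cumulant of their sum. This is a homogeneous polynomial of degree $n$, and
\be
 |K_n(\omega)|\leq C|\omega|^n . \label{eq:Cum}
\ee
Indeed, an $n$-tuple of cells with diameter $R$ splits into two groups at distance at least $R/n$. Its joint cumulant is a polynomial in the moments which vanishes if they factorise across this splitting. It is therefore at most $C_q|\omega|^n(1+R)^{-q}$. There are at most $CN(1+R)^{d(n-1)}$ tuples with diameter at most $R$, and summing gives \eqref{eq:Cum}.

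\subsection{The characteristic function}

We define polynomials $E_l(\omega)$ by the formal series
\be
 \exp\Big(\sum_{n\geq3}\eta^{n-2}\frac{i^n}{n!}K_n(\omega)\Big)=\sum_{l\geq0}\eta^lE_l(\omega).
\ee
Their coefficients are bounded by \eqref{eq:Cum}.

\begin{lemma}\label{lem:Near}
For $|\omega|\leq N^{3\epsilon}$,
\be
 \phi(g_\omega)=e^{i\eta t\mu}\,e^{-K_2(\omega)/2}\sum_{l<L}\eta^lE_l(\omega)+O(\eta^LN^{C\epsilon}).
\ee
\end{lemma}

\begin{proof}
Fix a unit vector $e$. Let $Y_a=e\cdot\hat j_a-\vev{e\cdot\hat j_a}$, $S=\sum_aY_a$, and $f(\tau)=\vev{e^{i\tau S}}$. We call $Z$ \emph{local} if it is a polynomial of bounded degree in the $Y_a$ from a ball of radius $O(N^\epsilon)$, with coefficients whose moduli sum to $O(N^{C\epsilon})$. We claim that for every $n\geq0$ and every local $Z$, there is a polynomial $\mathcal P_Z$ of degree less than $n$ with
\be
 \vev{Ze^{i\tau S}}=\mathcal P_Z(\tau)f(\tau)+O(N^{C\epsilon}|\tau|^n)+O(N^{-\infty}),\qquad|\tau|\leq1 . \label{eq:Rec}
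\ee
For $n=0$, take $\mathcal P_Z=0$. For $n\geq1$, let $Z'=Z-\vev Z$, and let $T$ be the sum of the $Y_a$ over the ball of $Z$ enlarged by $N^\epsilon$. Clustering gives $\vev{Z'e^{i\tau(S-T)}}=O(N^{-\infty})$. We write $e^{i\tau S}=e^{i\tau(S-T)}+(1-e^{-i\tau T})e^{i\tau S}$ and expand the bracket:
\be
 \vev{Ze^{i\tau S}}=\vev Zf-\sum_{m=1}^{n-1}\frac{(-i\tau)^m}{m!}\vev{Z'T^me^{i\tau S}}+O\big(|\tau|^n\vev{|Z'T^n|}\big)+O(N^{-\infty}).
\ee
Each $Z'T^m$ is local, and $\vev{|Z'T^n|}=O(N^{C\epsilon})$ by (A). Applying the claim at order $n-m$ to $Z'T^m$ proves \eqref{eq:Rec} by induction.

We take $n=L+1$ and $Z=Y_a$, and sum over $a$. This gives
\be
 f'(\tau)=\mathcal P(\tau)f(\tau)+O(N^{1+C\epsilon}|\tau|^n)+O(N^{-\infty}) \label{eq:ODE}
\ee
with $\deg\mathcal P<n$. To identify $\mathcal P$, let $\Psi(\tau)=\sum_{m=2}^n\mu K_m(e)(i\tau)^m/m!$, so that $\Psi'$ is the Taylor polynomial of $f'/f$. For $|\tau|\leq N^{-q}$ with $q\geq2$, we have $|f|\geq\frac12$ and $|f^{(m)}|\leq CN^m$, so $f'/f-\Psi'=O(N^{n+1}|\tau|^n)$. Thus $\mathcal P-\Psi'=O(N^{C-qn})$ on this interval, with $C$ independent of $q$. As its degree is less than $n$, its coefficients are $O(N^{C-q})$. Since $q$ is arbitrary, we may replace $\mathcal P$ by $\Psi'$ in \eqref{eq:ODE}.

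For $0\leq\tau'\leq\tau\leq\eta N^{3\epsilon}$, we have ${\rm Re}\,(\Psi(\tau)-\Psi(\tau'))\leq CN\tau^3\leq1$, since the quadratic term contributes negatively. Integrating \eqref{eq:ODE} therefore gives
\be
 |f(\tau)-e^{\Psi(\tau)}|\leq CN^{1+C\epsilon}\tau^{L+2}+O(N^{-\infty})=O(\eta^LN^{C\epsilon}).
\ee
The lemma follows by setting $\tau e=\eta\omega$ and Taylor expanding the exponential of the terms with $m\geq3$.
\end{proof}

\begin{lemma}\label{lem:Far}
If $\Theta(g)\geq1$, then $|\phi(g)|\leq C_q\,\Theta(g)^{-q}$ for every $q$.
\end{lemma}

\begin{proof}
Write $U=U(g)$, and denote expectation values in $U\rho U^\dagger$ by $\vev\cdot'$. This state also satisfies (B), because $U$ is a product of one-cell unitaries. Choose self-adjoint $O_a$ on $B_a$ with $\|O_a\|\leq1$ and $\vev{O_a}'-\vev{O_a}=2\Delta_a(g)$. Then $T=\sum_a\Delta_a(g)O_a$ satisfies $\vev T'-\vev T=2\Theta$. Let $P$ be the spectral projector for $T>\vev T+\Theta$. Lemma \ref{lem:Mom} and Markov's inequality show that $\vev P$ and $\vev{1-P}'$ are $O(\Theta^{-p})$ for every $p$. Finally, by the Cauchy--Schwarz inequality,
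\be
 |\phi(g)|\leq|\vev{PU}|+|\vev{(1-P)U}|\leq\sqrt{\vev P}+\sqrt{\vev{1-P}'} .
\ee
\end{proof}

We draw two consequences in case (C). First, $\Delta_a(g(u,0))\leq\|(U(g(u,0))-1)\sqrt{\rho_{B_a}}\|_2\leq C|u|$ by (A). The triangle inequality gives $\Delta_a(g(0,\theta))\leq\Delta_a(g(u,\theta))+C|u|$, and hence
\be
 \Theta(g(u,\theta))\geq\tfrac12c_0N\theta^2-CN|u|^2,\qquad|\theta|\leq\pi/h . \label{eq:Theta}
\ee
Second, take $\theta=K/\sqrt N$ with a large constant $K$. Then $1-s^2\theta^2/2\leq|\phi(g(0,\theta))|\leq\frac12$, so $s^2\geq cN$. By \eqref{eq:Cum}, $\Sigma=O(N)$. It follows that $\Sigma_{\perp z}/s^2$ and $V$ are bounded, and $\det V\geq\frac14$ implies $V\geq c$. Completing the square,
\be
 K_2(\omega)=\frac{s^2}{\mu}\Big(t+\frac{v\cdot\Sigma_{\perp z}}{s^2}\Big)^2+v^TVv\;\geq\;c|\omega|^2 . \label{eq:Pos}
\ee

\subsection{Representation matrices}

Let $U_j$ be the representation on $\mathcal H_j$ and $\xi=\eta(j-\mu)$. We call the set of $(j,k)$ with $1+k+\xi^2\leq N^\epsilon$ the \emph{window}.

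\begin{lemma}\label{lem:Rep}
There are universal polynomials $R_l$ in $\omega,\xi,\hat b,\hat b^\dagger$, with $R_0=1$, such that for $(j,k)$ in the window and $|\omega|\leq N^{3\epsilon}$,
\be
 \Big\|U_j(g_\omega)^\dagger\ket k-e^{-i\eta tj}\,W(v)^\dagger\sum_{l<L}\eta^lR_l\ket k\Big\|=O(\eta^LN^{C\epsilon}).
\ee
\end{lemma}

\begin{proof}
By \eqref{eq:HP}, $\eta\,\omega\cdot\hat J=\eta tj+F$ on $\mathcal H_j$, where
\be
 F=\eta t\hat k+\frac1{\sqrt2}\Big((v_x-iv_y)\,\hat b^\dagger\sqrt{1+\eta\xi+\tfrac12\eta^2\hat k}+\text{h.c.}\Big).
\ee
We have $|\eta\xi|\leq\frac12$, and the Taylor remainder of order $L$ of $\sqrt{1+x}$ is $O(|x|^L)$ on the whole half line $x\geq-\frac12$. Thus $F=\sum_{l<L}\eta^lF_l+F'$, where the $F_l$ are polynomials, $F_0=v\cdot\hat Q$, and $\|F'\psi\|\leq C\eta^LN^{C\epsilon}\|(1+\hat k)^{L+1}\psi\|$. We define $R_0(\lambda)=1$ and
\be
 R_l(\lambda)=-i\sum_{m=1}^l\int_0^\lambda W(\lambda'v)\,F_m\,W(\lambda'v)^\dagger\,R_{l-m}(\lambda')\,d\lambda' .
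\ee
These are polynomials, since conjugation by $W(v)$ shifts $\hat b$ by a linear function of $v$. For $\chi(\lambda)=W(\lambda v)^\dagger\sum_{l<L}\eta^lR_l(\lambda)\ket k$, all terms of order less than $L$ cancel in $\partial_\lambda\chi+iF\chi$. After moving $W$ to the left, the remaining terms are bounded by $\eta^L$ times a polynomial in $|\omega|$, $|\xi|$, $k$, and $N^\epsilon$. Integrating $\partial_\lambda(e^{i\lambda F}\chi)$ from $0$ to $1$ and using unitarity gives the claim with $R_l=R_l(1)$.
\end{proof}

For larger boosts, we use the normal ordering formula \cite{Per}
\be
 U_j(g(u,0))=e^{\zeta\hat J_+}(1-|\zeta|^2)^{\hat J_z}e^{-\bar\zeta\hat J_-},\qquad|\zeta|=\tanh(|u|/2).
\ee
Let $(j,k)$ and $(j,k')$ lie in the window. The matrix element between $k$ and $k'$ is a sum over at most $N^\epsilon$ intermediate states. By \eqref{eq:HP}, the relevant matrix elements of the two outer factors are at most $(2j+N^\epsilon)^{N^\epsilon}\leq N^{2N^\epsilon}$. Hence
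\be
 |\bra{k'}U_j(g(u,\theta))^\dagger\ket k|\leq N^{5N^\epsilon}\cosh(|u|/2)^{-2j}. \label{eq:Decay}
\ee

\subsection{Proof of the theorem}

The matrix elements of the $U_j$, $j\in\jm+\mathbb N_0$, are mutually orthogonal with squared norm $1/(2j-1)$ \cite{Bar} for the Haar measure
\be
 dg=\frac{\sinh|u|}{|u|}\,\frac{d^2u\,d\theta}{8\pi^2},\qquad u\in\mathbb R^2,\quad|\theta|\leq\pi .
\ee
Here we have divided out the centre, which acts by the same sign in all blocks. The series $\phi=\sum_j\tr(\rho_jU_j)$ converges in $L^2$, so
\be
 \bra{k'}\rho_j\ket k=(2j-1)\int dg\;\phi(g)\,\bra{k'}U_j(g)^\dagger\ket k . \label{eq:Inv}
\ee

\paragraph{Matrix elements in case (C).}
Let $(j,k)$ and $(j,k')$ lie in the window. The left hand side of \eqref{eq:Inv} vanishes unless $j+k$ and $j+k'$ are in $m_0+h\mathbb Z$. If they are, the integrand has period $2\pi/h$ in $\theta$. We may then restrict to $|\theta|\leq\pi/h$ and multiply by $h$.

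Two regions contribute only $O(N^{-\infty})$. For $|u|\geq u_0:=\eta N^\epsilon$, we use $|\phi|\leq1$, \eqref{eq:Decay}, and
\be
 \int_{u_0}^\infty\tfrac12\sinh r\,\cosh(r/2)^{-2j}\,dr=\frac{\cosh(u_0/2)^{2-2j}}{j-1}\leq e^{-cN^{2\epsilon}},
\ee
which dominates the factor $N^{5N^\epsilon}$. For $|u|\leq\eta N^\epsilon$ and $|\theta|\geq\eta N^{2\epsilon}$, \eqref{eq:Theta} gives $\Theta\geq cN^{4\epsilon}$, and lemma \ref{lem:Far} applies.

The coordinates $(u,\theta)$ and $\eta\omega$ agree to first order at the identity. The remaining region is therefore contained in $\{g_\omega:|\omega|\leq N^{3\epsilon}\}$, and we may integrate over this ball instead. On it,
\be
 (2j-1)\,dg=\eta\,\big(1+\eta\xi-\tfrac12\eta^2\big)\,\mathcal J(\eta\omega)\,\frac{d^3\omega}{4\pi^2},
\ee
where the Jacobian $\mathcal J$ is even and analytic, with $\mathcal J(0)=1$. We define polynomials $G_l$ in $\omega,\xi,\hat b,\hat b^\dagger$ by the formal series
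\be
 \sum_l\eta^lG_l=\big(1+\eta\xi-\tfrac12\eta^2\big)\,\mathcal J(\eta\omega)\,\Big(\sum_l\eta^lE_l\Big)\Big(\sum_l\eta^lR_l\Big). \label{eq:G}
\ee
Their coefficients are bounded. For example, $G_0=1$ and $G_1=\xi-\frac i6K_3+R_1$. We set
\be
 \sigma^{(l)}_j=h\eta\;\Pi_j\int_{\mathbb R^3}\frac{d^3\omega}{4\pi^2}\;e^{-it\xi-K_2(\omega)/2}\;W(v)^\dagger\,G_l\;\Pi_j . \label{eq:Sigmal}
\ee
Now we insert lemmas \ref{lem:Near} and \ref{lem:Rep} into \eqref{eq:Inv}. The ball has volume $O(N^{9\epsilon})$, and by \eqref{eq:Pos}, extending the integral to $\mathbb R^3$ costs $O(N^{-\infty})$. For $D=\rho^{\rm c}-\sum_{l<L}\eta^l\sigma^{(l)}$, we obtain
\be
 \bra{k'}D_j\ket k=O(\eta^{L+1}N^{C\epsilon})\qquad\text{in the window.} \label{eq:Entry}
\ee

\paragraph{The terms of the expansion.}
We perform the $t$-integral using \eqref{eq:Pos}, and the $v$-integral using the inversion formula $\gamma=\int\frac{d^2v}{2\pi}\tr(\gamma W(v))\,W(v)^\dagger$. This gives
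\be
 \int\frac{d^3\omega}{4\pi^2}\,e^{-it\xi-K_2(\omega)/2}\,W(v)^\dagger=\nu(\xi)\,\gamma_\xi,\qquad \gamma_\xi=\gamma\big[\xi\,\Sigma_{\perp z}/s^2,\,V\big], \label{eq:Gauss}
\ee
where $\nu$ is the centred normal density with variance $s^2/\mu$. Thus $\sigma^{(0)}$ equals \eqref{eq:SigmaC}.

Inserting a factor $t$ under the integral amounts to applying $i\partial_\xi$. Inserting a component of $v$ amounts to a commutator with a component of $\hat Q$. The derivative $\partial_\xi\gamma_\xi$ is also such a commutator, with bounded coefficients. Hence $\sigma^{(l)}_j$ is a finite sum, with bounded coefficients, of terms $\eta\,\nu(\xi)\,\xi^n\,\Pi_jO\gamma_\xi O'\Pi_j$, where $O$ and $O'$ are monomials in $\hat b,\hat b^\dagger$. Since $V$ is bounded,
\be
 \|\hat w^pO\gamma_\xi O'\hat w^p\|_1\leq\|\hat w^pO\sqrt{\gamma_\xi}\|_2\,\|\sqrt{\gamma_\xi}O'\hat w^p\|_2\leq C(1+|\xi|)^C .
\ee
The values of $\xi$ have spacing $\eta$, and $s^2/\mu$ is bounded above and below. Summing over $j$ therefore gives $\|\sigma^{(l)}\|_{(p)}\leq C$ for all $l$ and $p$.

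\paragraph{From matrix elements to the trace norm.}
Let $P$ be the projector on the window. There are $O(\eta^{-1}N^{3\epsilon})$ triples $(j,k,k')$ in the window, and the trace norm of a matrix is at most the sum of the moduli of its entries. So \eqref{eq:Entry} gives
\be
 \|PDP\|_{(p)}=O(\eta^LN^{(C+2p)\epsilon}).
\ee
Outside of the window, $\hat w>N^\epsilon$. With $D-PDP=(1-P)D+PD(1-P)$, we find for every $q$
\be
 \|D-PDP\|_{(p)}\leq2N^{-q\epsilon}\|D\|_{(p+q)} .
\ee
This is $O(N^{-\infty})$ by \eqref{eq:Tail} and the bound on the $\sigma^{(l)}$. We now apply these estimates with $L+1$ in place of $L$, and choose $\epsilon$ so small that $(C+2p)\epsilon<\frac12$. The remainder is then $O(\eta^L)$. The additional term $\eta^L\sigma^{(L)}$ is also $O(\eta^L)$, which proves \eqref{eq:AllOrders}. Equation \eqref{eq:Main} is the case $L=1$, $p=0$.

\paragraph{Case (C$'$).}
Only the matrix elements with $k=k'=\mu-j$ are non-zero. For them, the integrand in \eqref{eq:Inv} does not depend on $\theta$, and we are left with an integral over $u=\eta v$ at $t=0$. Since $\vev{\hat J_\pm^2}=0$ and $\hat J_x^2+\hat J_y^2=\hat J_+\hat J_-+\hat J_z$, we have $K_2(v,0)=(\bar n+\frac12)|v|^2$, and $\bar n$ is bounded by \eqref{eq:Cum}. The region $|v|\geq N^\epsilon$ is negligible by \eqref{eq:Decay}, as before. In the remaining region, we use lemmas \ref{lem:Near} and \ref{lem:Rep}, which do not require (C). We define $G_l$ by \eqref{eq:G} with $t=0$ and with $\mathcal J$ replaced by $\sinh(\eta|v|)/(\eta|v|)$, evaluate it at $\xi=-\eta k$, and set
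\be
 \sigma^{(l)}_{\mu-k}=\ket k\bra k\,\int\frac{d^2v}{2\pi}\;e^{-(\bar n+1/2)|v|^2/2}\,\bra kW(v)^\dagger G_l\ket k , \label{eq:Sigmalp}
\ee
with $\sigma_j^{(l)}=0$ for $j>\mu$. For $l=0$, the integral is the $k$-th diagonal element of the thermal state $\gamma$ with mean occupation $\bar n$, which gives \eqref{eq:SigmaCp}. For general $l$, it is a finite sum of terms $k^n\bra kO\gamma O'\ket k$ with bounded coefficients, so $\|\sigma^{(l)}\|_{(p)}\leq C$. The window contains at most $N^\epsilon$ non-zero entries of $D$, each of size $O(\eta^LN^{C\epsilon})$. The previous paragraph then completes the proof. \hfill$\square$

\subsection{Criteria for aperiodicity and for a sharp label}\label{app:Criteria}

For the first criterion, we take $r_0=0$ and $O_a=\hat j_{+,a}\,1[\hat j_{z,a}\leq K]$. Then $\|O_a\|\leq K+1$, and $|\vev{O_a}-\vev{\hat j_{+,a}}|\leq C/K$ by (A). For a large constant $K$, we thus have $\sum_a|\vev{O_a}|^2\geq c_1N/4$. Conjugation by $e^{i\theta\hat j_{z,a}}$ multiplies $O_a$ by $e^{i\theta}$, so
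\be
 |e^{i\theta}-1|\,|\vev{O_a}|\leq2(K+1)\,\Delta_a(e^{i\theta\hat J_z}).
\ee
Squaring, summing, and using $|e^{i\theta}-1|\geq2|\theta|/\pi$ gives (C) with $h=1$.

For the second criterion, the rest frame of $\rho_0^{\otimes N}$ is that of $\rho_0$, and (A) and (B) are immediate. If $\hat j_z$ has a sharp value in this frame, (C$'$) holds. Otherwise, let $h$ be the greatest common divisor of the differences of the values of $\hat j_z$ that occur. Purifying each cell in $\mathcal K_a$ leaves $\rho^{\rm c}$ unchanged, and for $r_0=0$ it gives $\Delta_a^2=1-|\vev{e^{i\theta\hat j_z}}|^2$. This function is continuous, positive for $0<|\theta|\leq\pi/h$, and equal to ${\rm Var}(\hat j_z)\,\theta^2+O(\theta^4)$ near zero. Hence (C) holds.

Finally, consider independent cells in states $\rho_a$ on $\mathcal H_{j_a}$. The vector $\bigotimes_a\ket{j_a,z}$ lies in the block $\jm$, since it is in the orbit of the lowest weight vector. This proves that a common $z$ gives a sharp label. It also shows that in general
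\be
 \tr\rho_{\jm}\geq\prod_a\bra{j_a,z}\rho_a\ket{j_a,z}.
\ee
Each factor is a non-zero real analytic function on the unit disc of coherent states, so the product is positive for some $z$. A sharp label must therefore equal $\jm$. The Casimir operator $\hat J_z^2-\hat J_x^2-\hat J_y^2$ then has expectation value $\jm(\jm-1)$, which by independence means
\be
 \sum_{a\neq a'}\Big(\vev{\hat j_{z,a}}\vev{\hat j_{z,a'}}-\vev{\hat j_{x,a}}\vev{\hat j_{x,a'}}-\vev{\hat j_{y,a}}\vev{\hat j_{y,a'}}\Big)=\sum_{a\neq a'}j_aj_{a'} .
\ee
By \eqref{eq:mu} for single cells and the reversed Cauchy--Schwarz inequality for timelike vectors, each term on the left is at least $j_aj_{a'}$. Equality forces all mean vectors to be parallel and to have length $j_a$. In their common rest frame, $\vev{\hat j_{z,a}}=j_a$, so every cell is in the state $\ket{k=0}$.

\end{document}
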